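\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\def\btheta{\boldsymbol{\theta}}
\def\bvt{\boldsymbol{\vartheta}}
\def\bX{\boldsymbol{X}}
\def\lam{\lambda}
\def\hlam{{\hat\lambda}}
\def\blam{{\bar\lambda}}
\def\hxi{\hat{\xi}}
\def\Gbar{\bar{G}}
\def\scrR{\mathscr{R}}
\def\real{\mathbb{R}}
\def\sgn{\mathrm{sgn}}
\def\eps{\varepsilon}
\newcommand{\pf}[1]{\par\vspace{4mm}\textsc{Proof of #1.}}
\newcommand{\done}{\hfill$\square$}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\centerline{\bf\large A SHORT PROOF OF THE ADAPTIVE OPTIMALITY}
\smallskip
\centerline{\bf\large OF FDR SMOOTH THRESHOLDING}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Why is the threshold level of the Benjamini-Hochberg rule optimal for
estimating a sparse vector of normal means? Jiang and Zhang proved an oracle
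inequality for soft, firm and intermediate threshold estimators at this level,
and deduced their adaptive ratio optimality and exact adaptive minimaxity.
We give a short, elementary and self-contained proof of these theorems.
A deterministic inequality bounds the error by a signal term, which increases
with the threshold level, and a noise term, which decreases with it.
Each term is then controlled by one Chernoff bound for a count.
The argument also gives somewhat more. For the Benjamini-Hochberg level, the
lower limit on the oracle risk drops from $(\log\log n)/\log n$ to the sharp
order $1/\log n$, and strong ratio optimality holds in the whole range.
\end{abstract}

\section{Introduction}

Suppose that we observe $\bX\sim N(\btheta,\boldsymbol{I}_n)$ and wish to
estimate $\btheta\in\real^n$ under the squared loss. When $\btheta$ lies in a
small $\ell_p$ ball, thresholding at a suitable level attains the minimax risk
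up to a factor $1+o(1)$ \cite{DJ94,J94,Z12}. That level depends on the ball, so
in practice it has to be learned from the data.

Complexity penalties \cite{BM01} and empirical Bayes thresholds \cite{JS04}
adapt to the minimax rate. Adaptation to the constant is harder. Abramovich et
al.\ \cite{ABDJ06} obtained it for hard thresholding with the false discovery
rate (FDR) rule of Benjamini and Hochberg \cite{BH95}, at nominal levels up to
$1/2$. In $\ell_0$ balls their theorem requires between $(\log n)^5$ and
$n^{1-\kappa}$ nonzero means, a range later widened in \cite{WZ13}. Su and
Cand\`es \cite{SC16} proved exact adaptive minimaxity in all sparse $\ell_0$
balls for a different estimator, SLOPE.

Jiang and Zhang \cite{JZ13} showed that smooth thresholding at the FDR level
matches the best fixed soft threshold at each individual $\btheta$. The risk of
that oracle only has to be of larger order than $(\log\log n)/\log n$ and of
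smaller order than $n$. Exact adaptive minimaxity in strong and weak $\ell_p$
balls follows. These results rest on an oracle inequality, Theorem 5 of
\cite{JZ13}. Its proof, the only one we know of, compares the loss at the random
level with the risk function evaluated at that level. It uses Gaussian
isoperimetry on grids of thresholds, locates the FDR levels relative to
population versions, and estimates four error terms in two regimes of sparsity.

The purpose of this paper is to show that the comparison of loss with risk can
be dispensed with. If $x=\mu+z$, a smooth threshold function satisfies
\begin{equation}\label{key}
|t_\lam(x)-\mu|\le \min\big(|\mu|,\lam+|z|\big)+2(|z|-\lam)_+ .
\end{equation}
Each term on the right is monotone in $\lam$. We may therefore replace a random
level by any upper bound in the first term and by any lower bound in the second.
For the upper bound we integrate a tail estimate for the step-down FDR level.
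For the lower bound at coordinate $i$ we use the step-up level computed with
$|X_i|=\infty$, which is independent of the noise in that coordinate. These two
observations prove the oracle inequality.

Several ingredients are borrowed. Inequality (\ref{key}) is a variant of Lemma 3
of \cite{JZ13}, where it serves to bound the risk at fixed levels. The
approximate risk (\ref{eta-star}) is also from \cite{JZ13}, and our estimates for
the counts of exceedances are close to those in their Lemmas 4 and 5. Pathwise
error bounds are used for empirical Bayes thresholds in \cite{JS04} and for
SLOPE in \cite{SC16}. Setting one $p$-value to zero is a standard device in the
theory of FDR control \cite{BY01,FZ06}. The minimax lower bound uses the familiar
prior with one spike in each block \cite{Jbook,SC16}. Everything that we need
from these sources is proved below.

Section 2 states the optimality theorems, Section 3 the lemmas and Section 4 the
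oracle inequality. Section 5 discusses sharpness. All proofs are collected in the
Appendix.

\section{Main results}

Let $n\ge2$ and $Z_i=X_i-\theta_i$. We write $P$ and $E$ for probability and
expectation under $\btheta$, $\|\cdot\|$ for the Euclidean norm, and $\varphi$
and $\Phi$ for the $N(0,1)$ density and distribution function. The relation
$a_n\ll b_n$ means $a_n/b_n\to0$.

\subsection{FDR levels and smooth threshold functions}
Fix $0<\alpha_2\le\alpha_1<1$. Put $N(t)=\#\{i:|X_i|\ge t\}$ and
$\xi_{j,k}=-\Phi^{-1}(\alpha_jk/(2n))$ for $1\le k\le n$. The step-up
(Benjamini-Hochberg) and step-down levels are
\begin{equation}\label{xi}
\hxi_1=\min\{\xi_{1,k}:N(\xi_{1,k})\ge k\},\quad
\hxi_2=\max\{\xi_{2,k}:N(\xi_{2,k+1})<k+1\}.
\end{equation}
Here $\hxi_1=\xi_{1,1}$ if the first set is empty, and $k=n$ always qualifies in
the second. In this section $\hlam$ is any statistic such that
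\begin{equation}\label{hlam-simple}
\sqrt{1+\delta_1}\,\hxi_1\le\hlam\le\sqrt{1+\delta_2}\,\hxi_2,
\qquad 0\le\delta_1\le\delta_2\to0,
\end{equation}
where the constants $\delta_j$ may depend on $n$.

Let $s_\lam(x)=\sgn(x)(|x|-\lam)_+$. We consider Borel functions $t_\lam(x)$ of
$(\lam,x)$ with
\begin{equation}\label{smooth}
|t_\lam(x)-x|\le\lam,\qquad |t_\lam(x)|\le2(|x|-\lam)_+ .
\end{equation}
The functions in \cite{JZ13} lie between the soft and hard threshold functions,
so they satisfy the first condition and vanish on $[-\lam,\lam]$. They have
Lipschitz constant $\kappa_0<2$ in $x$, so they also satisfy the second.

\subsection{Adaptive ratio optimality}
The lower limit of the range of adaptation is
\[
\eps_n=(\log n)^{\delta_1/2-1}\,n^{-\delta_1}\le 1/\log n .
\]

\begin{thm}\label{th-ratio}
Assume (\ref{hlam-simple}) and (\ref{smooth}). For $M_n\to\infty$ and $b_n\to0$,
let
\[
\Theta_n^*=\Big\{\btheta:\ M_n\eps_n\le
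\inf_{\lam\ge0}E\|s_\lam(\bX)-\btheta\|^2\le b_nn\Big\}.
\]
Then
\begin{equation}\label{ratio}
\limsup_{n\to\infty}\ \sup_{\btheta\in\Theta_n^*}\
\frac{E\|t_\hlam(\bX)-\btheta\|^2}{E\inf_{\lam\ge0}\|s_\lam(\bX)-\btheta\|^2}\le1 .
\end{equation}
\end{thm}

This contains Theorems 1, 2 and 3 of \cite{JZ13}. The first and third of those
have the larger denominator $\inf_\lam E\|s_\lam(\bX)-\btheta\|^2$, and in place
of $\eps_n$ the larger quantity
\begin{equation}\label{old}
\eps_n(\delta_1\log n+\log\log n)^{1+\delta_1}.
\end{equation}
The second, called strong ratio optimality, is (\ref{ratio}) for $t_\lam=s_\lam$
with $\log n$ in place of $\eps_n$. In that case the ratio is at least $1$, and so
tends to $1$.

\subsection{Adaptive minimaxity}
Let $\scrR(\Theta)=\inf_{\hat\btheta}\sup_{\btheta\in\Theta}
E\|\hat\btheta-\btheta\|^2$. We call $\Theta$ \emph{symmetric and solid} if it is
closed under permuting coordinates and under replacing a coordinate by a number of
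no larger absolute value. Examples are the strong $\ell_p$, weak $\ell_p$ and
$\ell_0$ balls, defined respectively by
\[
\frac1n\sum_{i=1}^n|\theta_i|^p\le C^p,\qquad
\max_k|\theta|_{(k)}\Big(\frac kn\Big)^{1/p}\le C,\qquad
\frac{\#\{i:\theta_i\ne0\}}n\le C,
\]
where $|\theta|_{(k)}$ is the $k$-th largest absolute coordinate.

\begin{thm}\label{th-minimax}
Assume (\ref{hlam-simple}) and (\ref{smooth}). Let $\Theta_n\subset\real^n$ be
symmetric and solid with
\begin{equation}\label{size}
\eps_n\ll\sup_{\btheta\in\Theta_n}\sum_{i=1}^n(\theta_i^2\wedge1)\ll n .
\end{equation}
Then
\begin{equation}\label{minimax}
\sup_{\btheta\in\Theta_n}E\|t_\hlam(\bX)-\btheta\|^2=(1+o(1))\,\scrR(\Theta_n).
\end{equation}
In particular, let $M_n\to\infty$, $b_n\to0$ and $c\in(0,1)$. Then (\ref{minimax})
holds uniformly over $\ell_0$ balls with $1/n\le C\le b_n$, and over strong balls
with $0<p\le2$ and weak balls with $0<p\le2-c$ such that
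$M_n\eps_n^{p/2}/n\le C^p\le b_n$.
\end{thm}

Theorem 4 of \cite{JZ13} is the statement about balls, with (\ref{old}) in place
of $\eps_n$.

\section{Analysis of the estimator}

As in \cite{JZ13}, the unknown vector enters through the empirical distribution of
its coordinates. Define
\[
\Gbar(t)=\frac{\#\{i:|\theta_i|>t\}}n,\qquad
\rho(\lam)=\frac1n\sum_{i=1}^n(\theta_i^2\wedge\lam^2)=\int_0^\lam2t\,\Gbar(t)\,dt .
\]
Note that $\lam^2\Gbar(\lam)\le\rho(\lam)$, and that $\rho(a\lam)\le a^2\rho(\lam)$
for $a\ge1$. We measure sparsity by
\[
v=\rho(1)\vee(1/n)\in(0,1],
\]
and write $R_0(\lam)=E(|Z_1|-\lam)_+^2$.

The letter $M$ stands for a constant, not always the same, that depends at most on
$\alpha_1,\alpha_2$ and the constants $A,M_0$ of Section 4. It stays bounded when
the $\alpha_j$ range over a compact subset of $(0,1)$. We write $a\asymp b$ if
$b/M\le a\le Mb$.

\subsection{Smooth thresholding at a random level}
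The first lemma makes no assumption on the joint law of the level and the data.

\begin{lem}\label{lm-split}
Condition (\ref{smooth}) implies (\ref{key}). Consequently, for every random
$\hlam\ge0$ and every fixed $\lam\ge0$,
\begin{align}\label{split}
\sqrt{E\|t_\hlam(\bX)-\btheta\|^2/n}\le{}&
\sqrt{E\rho(\lam\vee\hlam)}+\sqrt{\Gbar(\lam)}\notag\\
&+2\Big\{\frac1n\sum_{i=1}^nE(|Z_i|-\hlam)_+^2\Big\}^{1/2}.
\end{align}
\end{lem}

\subsection{The two FDR levels}
The first term in (\ref{split}) calls for an upper bound on the level, and the last
term for a lower bound. The next two lemmas supply them.

\begin{lem}\label{lm-down}
For all $t\ge0$, $\Gbar(t)P\{\hxi_2>t\}\le16\,\Phi(-t)/\alpha_2$. Consequently, for
all $\lam\ge0$,
\begin{equation}\label{down}
E\rho(\lam\vee\hxi_2)\le\rho(\lam)+32\,\Phi(-\lam)/\alpha_2 .
\end{equation}
\end{lem}

\begin{lem}\label{lm-up}
For each $i$ there is a random index $K_i\in\{1,\ldots,n\}$, independent of $Z_i$,
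such that $\hxi_1\ge\xi_{1,K_i}$. For every $q>0$, $E\{1+K_i/(nv)\}^q$ is bounded by
a constant depending only on $\alpha_1$ and $q$.
\end{lem}

Lemmas \ref{lm-split}--\ref{lm-up} are all that the oracle inequality requires.

\subsection{The nonadaptive benchmarks}
The oracle inequality is stated in terms of the approximate risk
\begin{equation}\label{eta-star}
\eta^*=\inf_{\lam\ge0}\big\{\rho(\lam)+B_0\Phi(-\lam)\big\},\qquad B_0\ge4 .
\end{equation}
To derive the theorems of Section 2 we must relate $\eta^*$ to
\[
\eta=\frac1n\inf_{\lam\ge0}E\|s_\lam(\bX)-\btheta\|^2,\qquad
\tilde\eta=\frac1nE\inf_{\lam\ge0}\|s_\lam(\bX)-\btheta\|^2\le\eta ,
\]
and to the minimax risk. This part does not involve the FDR rule. We compare each
benchmark with the explicit quantity
\[
Q=\rho(\blam),\qquad \blam=\sqrt{2\log(1/v)} .
\]
For $\blam\ge1$ it satisfies $\rho(1)\le Q\le\blam^2v$.

\begin{lem}\label{lm-bench}
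Let $B_0=4$. The following hold with a numerical constant $M$.

(i) For all $\btheta$, $\rho(1)\le M\eta$.

(ii) If $\blam\ge M$, then $\tilde\eta\ge(1-6/\blam)Q$ and
$\eta\vee\eta^*\le(1+M/\blam)Q$.

(iii) For all $\btheta$, $\eta^*\le\{1+M/(1+\blam)\}\eta$.
\end{lem}

\begin{lem}\label{lm-lower}
For each $\beta\in(0,1/5)$ there is $v_0>0$ such that $\scrR(\Theta)\ge(1-5\beta)nQ$
whenever $\Theta\subset\real^n$ is symmetric and solid, $\btheta\in\Theta$ and
$v\le v_0$.
\end{lem}

Lemma \ref{lm-lower} takes the place of the formulas for the minimax risk in
$\ell_p$ balls \cite{DJ94,J94,Z12}, which \cite{JZ13} quotes. We include it so that
no outside result is needed.

\section{An oracle inequality}

We now turn to the wider class of levels in Section 4 of \cite{JZ13}. Fix
$A,M_0>0$. Let $g$ be nondecreasing and such that, for all $x>0$,
\begin{equation}\label{g}
0\le g(x)\le x,\qquad
R_0(g(x))\le\frac{M_0\,\Phi(-x)}{(x^{c_1}+2)(1\vee\log x)^{c_2}},
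\end{equation}
where $0<c_1\le2$ and $|c_2|\le M_0$. Suppose that
\begin{equation}\label{hlam}
\sqrt{1+\delta_1}\,g(\hxi_1)\le\hlam\le\sqrt{1+\delta_2}\,\hxi_2,
\qquad0\le\delta_1\le\delta_2\wedge A .
\end{equation}
All of $g,c_1,c_2,\delta_1,\delta_2$ may depend on $n$. For $u>0$ put
$L(u)=e\vee\log(1/u)$ and
\[
w(u)=\frac{\{\log L(u)\}^{-c_2}}{L(u)^{c_1/2}},\qquad
\psi(u)=L(u)^{3\delta_1/2}\{uw(u)\}^{1+\delta_1}.
\]
The functions $uw(u)$ and $u/L(u)$ are given their limit $0$ at $u=0$. By
(\ref{tails}) below, $g(x)=x$ satisfies (\ref{g}) with $c_1=2$, $c_2=0$ and a
numerical $M_0$. In that case $w=1/L$ and $n\psi(1/n)\asymp\eps_n$.

\begin{thm}\label{th-oracle}
Assume (\ref{smooth}), (\ref{g}) and (\ref{hlam}). Then, for all $n\ge2$,
$\btheta\in\real^n$ and $B_0\ge4$,
\begin{align}\label{oracle}
\sqrt{E\|t_\hlam(\bX)-\btheta\|^2/n}\le{}&\sqrt{(1+\delta_2)\eta^*}\notag\\
&+M\Big\{\frac{(1+\delta_2)\eta^*}{L(\eta^*)}+\eta^*w(\eta^*)+\psi(1/n)\Big\}^{1/2}.
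\end{align}
\end{thm}

This implies Theorem 5 of \cite{JZ13}. The hypotheses there include ours, and $B_0$
is a particular constant larger than $4$. In place of the expression in braces they
have $(1+\delta_2)\tau_1^*\eta^*+\tau_2^*$, where
\begin{align*}
\tau_1^*&=\max\Big\{\frac{\log(e\vee\log n)}{1\vee\log n},\ w(\eta^*),\
\frac1{L(\eta^*)}\Big\},\\
\tau_2^*&\asymp\psi(1/n)\big\{\delta_1\log n+(1\vee\log\log n)\big\}^{1+\delta_1}.
\end{align*}
Lemma \ref{lm-bench} turns (\ref{oracle}) into a bound in terms of the true oracle
risk.

\begin{cor}\label{cor-eta}
Under the conditions of Theorem \ref{th-oracle},
\begin{align*}
\sqrt{E\|t_\hlam(\bX)-\btheta\|^2/n}\le{}&\sqrt{(1+\delta_2)\eta}\\
&+M\Big\{\frac{(1+\delta_2)\eta}{L(\eta\vee n^{-1})}+\eta w(\eta)+\psi(1/n)\Big\}^{1/2}.
\end{align*}
\end{cor}

\begin{cor}\label{cor-g}
Suppose $\delta_2\to0$ and $c_1$ is bounded away from $0$. Then Theorems
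\ref{th-ratio} and \ref{th-minimax} hold under (\ref{g}) and (\ref{hlam}) instead of
(\ref{hlam-simple}), with $n\psi(1/n)$ in place of $\eps_n$.
\end{cor}

\section{Discussion}

The order of $\eps_n$ cannot be lowered. Take $\hlam=\sqrt{1+\delta_1}\,\hxi_1$.
Since $\hxi_1\le\xi_{1,1}$, inequalities (\ref{soft-lower}) and (\ref{tails}) below
give, for every $\btheta$,
\[
E\|s_\hlam(\bX)-\btheta\|^2\ge nR_0\big(\sqrt{1+\delta_1}\,\xi_{1,1}\big)\asymp\eps_n .
\]
Ratio optimality therefore fails once the oracle risk is below a small multiple of
$\eps_n$.

We never use continuity of $t_\lam(x)$ in $\lam$ or a Lipschitz condition in $x$.
What matters is the factor $2$ in (\ref{smooth}), which keeps the coefficient of
$|\mu|$ in (\ref{key}) equal to one. Hard thresholding violates both (\ref{smooth})
and (\ref{key}), and as in \cite{JZ13} it is not covered.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
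\setcounter{equation}{0}
\section*{Appendix}

We use two standard facts. First, for $x\ge0$,
\[
\Phi(-x)=\varphi(x)\int_0^\infty e^{-xy-y^2/2}dy,\qquad
R_0(x)=2\varphi(x)\int_0^\infty y^2e^{-xy-y^2/2}dy .
\]
Hence $x\Phi(-x)\le\varphi(x)$, the function $e^{x^2/2}\Phi(-x)$ is decreasing, and
\begin{equation}\label{tails}
\Phi(-x)\asymp\frac{e^{-x^2/2}}{1+x},\quad
R_0(x)\asymp\frac{e^{-x^2/2}}{(1+x)^3},\quad
L(\Phi(-x))\asymp(1+x)^2 .
\end{equation}
Second, since $N(t)$ is a sum of independent indicators,
\begin{equation}\label{chernoff}
Ey^{N(t)}\le\exp\{(y-1)EN(t)\},\qquad y>0 .
\end{equation}

\pf{Lemma \ref{lm-split}}
By symmetry let $\mu\ge0$, and put $y=(|z|-\lam)_+$. If $x\ge0$, then
(\ref{smooth}) gives $0\le t_\lam(x)\le2(x-\lam)_+\le2\mu+2y$. If $x<0$, then
$|x|\le|z|$ and $|t_\lam(x)|\le2y$. In both cases $|t_\lam(x)-\mu|\le\mu+2y$. The
first condition in (\ref{smooth}) gives $|t_\lam(x)-\mu|\le\lam+|z|$, and
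(\ref{key}) follows.

Apply (\ref{key}) at the level $\hlam$. Considering $|\theta_i|\le\lam$ and
$|\theta_i|>\lam$ separately, we get
\[
|t_\hlam(X_i)-\theta_i|\le|\theta_i|\wedge(\lam\vee\hlam)
+|Z_i|\,I\{|\theta_i|>\lam\}+2(|Z_i|-\hlam)_+ .
\]
Minkowski's inequality now yields (\ref{split}). \done

\pf{Lemma \ref{lm-down}}
If $|\theta_i|>t$ and $x\ge t$, the log-concavity of $\Phi$ gives
\[
P\{|X_i|\ge x\}\ge\Phi(t-x)\ge\frac{\Phi(0)\Phi(-x)}{\Phi(-t)} .
\]
So $EN(\xi_{2,k})\ge bk$ whenever $\xi_{2,k}>t$, where
$b=\alpha_2\Gbar(t)/\{4\Phi(-t)\}$. The first claim is $bP\{\hxi_2>t\}\le4$, and we
may assume $b>4$. By (\ref{xi}), $\hxi_2=\xi_{2,k}$ implies $N(\xi_{2,k})\le k$.
Markov's inequality and (\ref{chernoff}) with $y=1/2$ give
\[
P\{\hxi_2>t\}\le\sum_{k\ge1}2^ke^{-bk/2}\le\sum_{k\ge1}e^{-bk/4}
=\frac1{e^{b/4}-1}\le\frac4b .
\]
Since $t\Phi(-t)\le\varphi(t)$, it follows that
\[
E\rho(\lam\vee\hxi_2)-\rho(\lam)=\int_\lam^\infty2t\,\Gbar(t)P\{\hxi_2>t\}\,dt
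\le\frac{32}{\alpha_2}\int_\lam^\infty\varphi(t)\,dt .
\]
This is (\ref{down}). \done

\pf{Lemma \ref{lm-up}}
Let
\[
K_i=\max\Big\{k\le n:\ 1+\#\{j\ne i:|X_j|\ge\xi_{1,k}\}\ge k\Big\},
\]
which does not depend on $X_i$. The set contains $1$ and every $k$ with
$N(\xi_{1,k})\ge k$, so $\xi_{1,K_i}\le\hxi_1$.

The function $\mu\mapsto\Phi(\mu-t)+\Phi(-\mu-t)$ is even, and its second derivative
is at most $2\max|\varphi'|<1$. Thus
$P\{|X_j|\ge t\}\le2\Phi(-t)+\theta_j^2\wedge1$, and
$EN(\xi_{1,k})\le\alpha_1k+nv$. On $\{K_i=k\}$ we have $N(\xi_{1,k})\ge k-1$. Using
(\ref{chernoff}) with $y=1/\alpha_1$, and $nv\ge1$, we get
\[
P\{K_i=k\}\le\alpha_1^{k-1}e^{(1/\alpha_1-1)(\alpha_1k+nv)}\le e^{2nv/\alpha_1-\nu k},
\]
where $\nu=\alpha_1-1-\log\alpha_1>0$. This is at most $e^{-\nu k/2}$ when
$k/(nv)\ge4/(\alpha_1\nu)$. Therefore
\[
E\Big(1+\frac{K_i}{nv}\Big)^q\le\Big(1+\frac4{\alpha_1\nu}\Big)^q
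+\sum_{k\ge1}(1+k)^qe^{-\nu k/2},
\]
which proves the lemma. \done

\pf{Theorem \ref{th-oracle}}
We first record that logarithmic factors are harmless. Both $L(u)$ and $\log L(u)$
are at least $1$ and are $1$-Lipschitz in $\log u$. So each changes by a factor of at
most $1+|\log(u/u')|$ between $u$ and $u'$. If $F(u)$ is any of $u/L(u)$, $uw(u)$ and
$\psi(u)$, it follows that
\begin{equation}\label{poly}
F(u)\le M(1+u/u')^{A+2}F(u'),\qquad u,u'>0 .
\end{equation}

Fix $\lam\ge0$ and put $r=\rho(\lam)+B_0\Phi(-\lam)$. If $\lam\ge1$, both $\rho(1)$
and $\lam^2\Gbar(\lam)$ are at most $r$. If $\lam<1$, then $r\ge4\Phi(-1)>1/2$. Also
$L(r)\le M(1+\lam)^2$ by (\ref{tails}). In either case,
\begin{equation}\label{r}
\rho(1)\le2r,\qquad\Gbar(\lam)\le Mr/L(r).
\end{equation}
We apply (\ref{split}) with the fixed level
$\gamma=\{\lam^2+2\log(8/\alpha_2)\}^{1/2}$ in place of $\lam$.

\medskip
\textsc{Step 1: the signal terms.}
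We have $\rho(\gamma)\le\rho(\lam)+(\gamma^2-\lam^2)\Gbar(\lam)$ and
$\Phi(-\gamma)\le(\alpha_2/8)\Phi(-\lam)$. By (\ref{hlam}), (\ref{down}) and
(\ref{r}),
\[
E\rho(\gamma\vee\hlam)\le(1+\delta_2)E\rho(\gamma\vee\hxi_2)
\le(1+\delta_2)\{r+Mr/L(r)\}.
\]
Moreover $\Gbar(\gamma)\le\Gbar(\lam)\le Mr/L(r)$.

\medskip
\textsc{Step 2: the noise term.}
Let $x=\xi_{1,k}$ and $u=k/n$. Then $\Phi(-x)=\alpha_1u/2$, so $(1+x)^2\asymp L(u)$,
and (\ref{g}) gives $R_0(g(x))\le Muw(u)$. By (\ref{tails}) and $g(x)\le x$,
\[
R_0\big(\sqrt{1+\delta_1}\,g(x)\big)\le M(1+x)^{3\delta_1}R_0(g(x))^{1+\delta_1}
\le M\psi(u).
\]
Now $\hlam\ge\sqrt{1+\delta_1}\,g(\xi_{1,K_i})$, and $K_i$ is independent of $Z_i$.
Conditioning on $K_i$, and then using (\ref{poly}) and Lemma \ref{lm-up}, we obtain
\[
E(|Z_i|-\hlam)_+^2\le M\,E\psi(K_i/n)\le M\psi(v).
\]
Either $v=1/n$, or $v=\rho(1)\le2r$. In the latter case
$\psi(v)\le Mvw(v)\le Mrw(r)$, by the boundedness of $L(u)^{3/2}uw(u)$ on $(0,1]$ and
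by (\ref{poly}).

\medskip
The two steps give (\ref{oracle}) with $r$ in place of $\eta^*$. The bound is
continuous in $r$, so we may let $r$ tend to its infimum $\eta^*$. \done

\pf{Lemma \ref{lm-bench}}
The error $s_\lam(\mu+z)-\mu$ is the point of $[z-\lam,z+\lam]$ nearest to $-\mu$.
Hence
\begin{equation}\label{soft-lower}
|s_\lam(\mu+z)-\mu|\ge\max\big\{(|z|-\lam)_+,\ |\mu|\wedge(\lam-|z|)_+\big\}.
\end{equation}

(i) By (\ref{soft-lower}), $E\|s_\lam(\bX)-\btheta\|^2/n$ is at least
$R_0(2)\ge R_0(2)\rho(1)$ for $\lam\le2$, and at least $P\{|Z_1|\le1\}\rho(1)$ for
$\lam>2$.

(ii) Put $a=\blam-2$, which we may assume exceeds $2$, and let
\[
U=\#\{i:|Z_i|\ge a+1\},\qquad
V=\sum_{i=1}^n(\theta_i^2\wedge a^2)(1-|Z_i|/a)_+^2\le nQ .
\]
By (\ref{soft-lower}), $\|s_\lam(\bX)-\btheta\|^2$ is at least $U$ for all $\lam\le a$
and at least $V$ for all $\lam\ge a$. Thus
\[
n\tilde\eta\ge E(U\wedge V)\ge EV-nQ\,P\{U<nQ\}.
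\]
Since $(1-y)_+^2\ge1-2y$, $E|Z_i|\le1$ and $\rho(a)\ge(a/\blam)^2Q$,
\[
EV\ge nQ\,a(a-2)/\blam^2=nQ(1-6/\blam+8/\blam^2).
\]
By (\ref{tails}), $EU=2n\Phi(1-\blam)\asymp nve^{\blam}/\blam$. For large $\blam$ this
exceeds $2\blam^2nv$, which is at least $2nQ$ and at least $2\blam^2$. Chebyshev's
inequality gives $P\{U<nQ\}\le4/EU\le2/\blam^2$, and the lower bound follows.

For the upper bounds, (\ref{split}) with $\hlam=\lam$ shows that
\[
\sqrt\eta\le\sqrt{\rho(\lam)}\,(1+1/\lam)+2\sqrt{R_0(\lam)},\qquad\lam>0 .
\]
If $v=\rho(1)$, take $\lam=\blam$ here and in (\ref{eta-star}), and use (\ref{tails})
with $e^{-\blam^2/2}=v\le Q$. Otherwise $\rho(1)<1/n$, so that $\max_i|\theta_i|<1$,
and letting $\lam\to\infty$ gives $\eta\vee\eta^*\le\rho(1)\le Q$.

(iii) For large $\blam$ this follows from (ii). For bounded $\blam$ it suffices, by
(i), to show that $\eta^*\le M\rho(1)$. If $\rho(1)<1/n$, then $\eta^*\le\rho(1)$ as
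above. Otherwise $\rho(1)=e^{-\blam^2/2}$ is bounded below, while $\eta^*\le2$. \done

\pf{Corollary \ref{cor-eta}}
Use Theorem \ref{th-oracle} with $B_0=4$. Lemma \ref{lm-bench} (i) gives
$v\le M(\eta\vee n^{-1})$, so $L(\eta\vee n^{-1})\le M(1+\blam)^2$. By Lemma
\ref{lm-bench} (iii),
\[
\sqrt{\eta^*}\le\sqrt\eta+M\sqrt{\eta/L(\eta\vee n^{-1})}.
\]
In particular $\eta^*\le M\eta$, so (\ref{poly}) allows us to replace $\eta^*$ by
$\eta$ inside the braces in (\ref{oracle}). Finally,
$L(\eta)\ge L(\eta\vee n^{-1})$. \done

\pf{Lemma \ref{lm-lower}}
Let $a_1\ge\cdots\ge a_n$ be the ordered values of $|\theta_i|\wedge(1-\beta)\blam$,
so that $\sum_ia_i^2\ge(1-\beta)^2nQ$. Let $s=\#\{i:a_i>\beta\}\le nv/\beta^2$ and
$m=\lfloor\beta^3/v\rfloor$. Then $sm\le\beta n$, and $m\ge1$ for small $v$.

Define a random vector $\bvt\in\Theta$ by the following independent choices. Take $s$
disjoint blocks of $m$ coordinates. In block $i$, put $a_i$ at a uniformly chosen
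position and zeros elsewhere. In the other $n-sm$ coordinates put
$a_{s+1},\ldots,a_{s+n-sm}$ with symmetric random signs. At most $\beta n$ of the
$a_i$ are unused, and they are the smallest, so $\|\bvt\|^2\ge(1-\beta)^3nQ$.

With $\hat\bvt$ the posterior mean, the Bayes risk is
$E\|\bvt\|^2-E\langle\bvt,\hat\bvt\rangle$. Since
$(1-2\beta)(1-\beta)^3\ge1-5\beta$, it suffices to show that each value $a$ used
contributes at most $2\beta a^2$ to $E\langle\bvt,\hat\bvt\rangle$.

A coordinate $j$ with a random sign has posterior mean $a\tanh(aX_j)$, where
$a\le\beta$. It contributes at most $a^3E|X_j|\le2\beta a^2$.

A block contributes $a^2m^{-1}\sum_jE_j\pi_j$. Here $\pi_j$ is the posterior
probability of position $j$, and $E_j$ is the expectation given that position. Let
$E_0$ refer to a block of zeros, and put $b=(1-\beta/2)\blam$. On $\{X_j\le b\}$ the
likelihood ratio $e^{aX_j-a^2/2}$ is at most $e^{b^2/2}$. Therefore
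$E_j\pi_j\le\Phi(a-b)+e^{b^2/2}E_0\pi_j$. Since $\sum_j\pi_j=1$,
\[
\frac1m\sum_jE_j\pi_j\le\Phi(-\beta\blam/2)+\frac{v^{-(1-\beta/2)^2}}m .
\]
The right-hand side depends only on $\beta$ and $v$, and tends to $0$ with $v$. \done

\pf{Theorems \ref{th-ratio} and \ref{th-minimax} and Corollary \ref{cor-g}}
The theorems are the case $g(x)=x$ of the corollary. We therefore take
$\eps_n=n\psi(1/n)$, and note that $\eps_n\le Mw(1/n)\to0$. On any sequence of sets
on which $\eta\to0$ uniformly, Corollary \ref{cor-eta} gives, uniformly,
\begin{equation}\label{final}
\sqrt{E\|t_\hlam(\bX)-\btheta\|^2}\le(1+o(1))\sqrt{n\eta}+M\sqrt{\eps_n}.
\end{equation}

On $\Theta_n^*$ we have $\eta\le b_n$ and $\eps_n\le n\eta/M_n$. By Lemma
\ref{lm-bench} (i) and (ii), $v\to0$ and $\eta/\tilde\eta\to1$ uniformly. So
(\ref{final}) implies (\ref{ratio}).

Under (\ref{size}), $v\to0$ uniformly on $\Theta_n$. Lemma \ref{lm-bench} (ii) gives
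$\eta\le(1+o(1))Q\to0$, and Lemma \ref{lm-lower} gives
\[
\sup_{\Theta_n}n\rho(1)\le\sup_{\Theta_n}nQ\le(1+o(1))\scrR(\Theta_n).
\]
Hence $\eps_n\ll\scrR(\Theta_n)$, and (\ref{final}) yields the upper bound in
(\ref{minimax}). The lower bound holds by the definition of $\scrR$.

It remains to check (\ref{size}) along an arbitrary sequence of the balls in Theorem
\ref{th-minimax}. We have $\rho(1)\le C$ in an $\ell_0$ ball and $\rho(1)\le C^p$ in a
strong ball. In a weak ball,
\[
\rho(1)\le\int_0^\infty\min(1,C^2x^{-2/p})\,dx=\frac{2C^p}{2-p}.
\]
This gives the upper bound in (\ref{size}). The $\ell_0$ ball contains
$(1,0,\ldots,0)$. The other balls contain $(a,0,\ldots,0)$ with
$a^2=(nC^p)^{2/p}$, which is at least $M_n\eps_n$ once $M_n\ge1$. So the supremum in
(\ref{size}) is at least $1\wedge(M_n\eps_n)\gg\eps_n$. \done

\end{document}
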